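\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\HF}{H_{\mathbf{F}}}
\newcommand{\ep}{\epsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{Confidential Function Computation\\ from Slepian--Wolf Coding Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Terminals with correlated observations talk in public in order to compute
functions of their joint data, while one further function must stay hidden
from a listener. Tyagi characterized when this is possible for three classes
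of functions. We give a short proof of his theorem that treats the three
classes with one protocol. It needs only Slepian--Wolf binning and Fano's
inequality, and uses no randomness extraction, secret keys or encryption.
The proof also settles the case of equality, which the theorem left undecided.
\end{abstract}

\section{Introduction}

Suppose that $m$ terminals hold the components of a memoryless source
$X_\cM$, and that terminal $i$ needs the values of a function $g_i$ of the
whole source. The terminals may exchange any number of messages, but an
eavesdropper hears them all and should learn essentially nothing about a
private function $G_0=g_0(X_\cM)$. \emph{For which functions can this be
done?}

For three classes of functions, Tyagi \cite[Theorem 1]{Tya13} answered this
question in terms of a source-coding rate $R^*$: the condition
$H(X_\cM|G_0)>R^*$ is sufficient, and $H(X_\cM|G_0)\ge R^*$ is necessary. The
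hard part is sufficiency. In \cite{Tya13}, a balanced coloring lemma is used to
show that each terminal's bin index is nearly independent of the private
function and of the other indices. For the first class, the lemma is applied
again to extract secret keys, which then serve as one-time pads. The other two
classes have their own protocols.

In this paper, secrecy is deduced from decodability. By the chain rule, a
transcript of rate about $H(X_\cM|G_0)$ is nearly independent of the private
function as soon as the two together determine the data. So we make the
terminals send \emph{more} than they need to, until the whole rate
$H(X_\cM|G_0)$ is spent. Secrecy then amounts to the success of one additional
Slepian--Wolf decoder, which is given the private function as side information.
Encryption is avoided as well: to deliver $G_j=g_j(X_\cM)$ to terminal $j$, we
bin the pair $(X_j,G_j)$. This costs the same rate as binning $G_j$, and it
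gives the additional decoder what it needs. The resulting proof shows that
$H(X_\cM|G_0)\ge R^*$ is both necessary and sufficient.

The source model is due to Csisz\'ar and Narayan \cite{CN04}. Tyagi, Narayan
and Gupta \cite{TNG11} treated the case where the only function computed is
$g_0$. As reported in \cite{Tya13}, Chan \cite{Cha11} gave another proof for
that case; we have not compared it with ours. Bounding leakage through a
fictitious decoder who knows the secret is a classical device, going back to
Wyner \cite{Wyn75}. The closest precedent for our protocol is the two-terminal
scheme of Gohari, Yassaee and Aref \cite{GYA12}. They bin nested tuples,
including the pair $(X_2,G_2)$, and recover the sufficiency part of the
two-terminal single-letter corollary in \cite{Tya13}. Their secrecy analysis
rests on a separate independence theorem for random binning \cite{YAG14}, which
is not needed here. The repetition of a given protocol over blocks is taken
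from \cite{Tya13}. So is the proof of necessity, which in turn follows
\cite{CN04}; we only observe that one choice of rates serves all three classes.

Section \ref{s:form} sets up the problem and Section \ref{s:res} states the
theorem. Sufficiency and necessity are proved in Sections \ref{s:suff} and
\ref{s:nec}. Section \ref{s:disc} draws two consequences. The Appendix contains
the standard proof of the binning lemma, so that no outside result is used
beyond elementary entropy inequalities and the law of large numbers.

\medskip
\emph{Notation.} Let $\cM=\{1,\dots,m\}$ with $m\ge2$, and let
$[i,j]=\{i,\dots,j\}$. All random variables (rvs) are finite-valued, and
logarithms are binary. For an index set $\cL$, we write $X_\cL$ for the tuple
$(X_i,\ i\in\cL)$ and $R_\cL$ for the sum $\sum_{i\in\cL}R_i$. Rates are
nonnegative. A superscript $n$ denotes $n$ i.i.d.\ copies, and $I(U\wedge V)$
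is mutual information. We call $U$ \emph{$\ep$-recoverable} from $V$ if some
function of $V$ equals $U$ with probability at least $1-\ep$.

\section{Problem formulation}\label{s:form}

The source $X_\cM$ has a known distribution on
$\cX_\cM=\cX_1\times\dots\times\cX_m$, and terminal $i$ observes $X_i^n$.
Functions $g_0,g_1,\dots,g_m$ on $\cX_\cM$ are given, and $G_i=g_i(X_\cM)$.

\begin{definition}
An \emph{interactive communication} has finitely many rounds. In each round,
every terminal broadcasts a function of its own observation and of the messages
of earlier rounds. The transcript is denoted by $\bF$.
\end{definition}

\begin{definition}\label{d:sc}
The functions are \emph{$\ep$-securely computable at length $n$} if there is an
interactive communication $\bF$ such that $G_i^n$ is $\ep$-recoverable from
$(X_i^n,\bF)$ for every $i\in\cM$, and
\[
\tfrac1n I(G_0^n\wedge\bF)\le\ep .
\]
They are \emph{securely computable} if this holds at every length $n$ with
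$\ep=\ep_n$, where $\ep_n\to0$.
\end{definition}

A transcript $\bF$ is a function of $X_\cM^n$, so
$nH(X_\cM|G_0)=H(\bF|G_0^n)+H(X_\cM^n|G_0^n,\bF)$. Equivalently,
\begin{equation}\label{e:id}
I(G_0^n\wedge\bF)=H(\bF)+H(X_\cM^n|G_0^n,\bF)-nH(X_\cM|G_0).
\end{equation}
Both directions of the proof rest on this identity.

\section{Characterization of securely computable functions}\label{s:res}

The three cases considered in \cite{Tya13} are as follows. In the first two,
$0<m_0<m$ and $\cD=[m_0+1,m]$. In the third, we put $\cD=\emptyset$.
\begin{itemize}
\item[(1)] $g_i=g_0$ for $i\in[1,m_0]$, and $g_j$ is a function of $g_0$ for
$j\in\cD$.
\item[(2)] $g_i=g_0$ for $i\in[1,m_0]$, and $g_j$ is arbitrary for $j\in\cD$.
\item[(3)] $G_i=X_{\cM_i}$ for $i\in\cM$, where
$\cM_i\subseteq\cM\setminus\{i\}$, and $g_0$ is arbitrary.
\end{itemize}

Fix a length $n$ and an interactive communication $\bF$. For functions $U,V$ of
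$X_\cM$, abbreviate
\[
\HF(U|V)=\tfrac1n H(U^n|V^n,\bF).
\]
Each case has its own constraints on rates $R_i$, $i\in\cM$, and $R'_j$,
$j\in\cD$. In case (1) they are:
\begin{itemize}
\item[(1a)] $R_\cL\ge\HF(X_\cL|X_{\cM\setminus\cL})$ for $\cL\subsetneq\cM$
with $[1,m_0]\not\subseteq\cL$;
\item[(1b)] $R_\cL\ge\HF(X_\cL|X_{\cM\setminus\cL},G_0)$ for
$[1,m_0]\subseteq\cL\subsetneq\cM$;
\item[(1c)] $R'_j=\HF(G_j|X_j)$ for $j\in\cD$.
\end{itemize}
In case (2) they are:
\begin{itemize}
\item[(2a)] the same as (1a);
\item[(2b)] $R'_j\ge\HF(G_j|X_j)$ for $j\in\cD$;
\item[(2c)] $R_\cL+R'_{\cL'}\ge
\HF(G_{\cL'},X_\cL|G_{\cD\setminus\cL'},X_{\cM\setminus\cL},G_0)$ for
$[1,m_0]\subseteq\cL\subseteq\cM$ and $\cL'\subseteq\cD$ with
$(\cL,\cL')\ne(\cM,\cD)$.
\end{itemize}
In case (3) they are:
\begin{itemize}
\item[(3a)] $R_\cL\ge\HF(X_\cL|X_{\cM_i\setminus\cL},X_i)$ for $i\in\cM$ and
$\cL\subseteq\cM_i$;
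\item[(3b)] $R_\cL\ge\HF(X_\cL|X_{\cM\setminus\cL},G_0)$ for
$\cL\subsetneq\cM$.
\end{itemize}
For $c=1,2,3$, let
\[
R_\bF^{(c)}=\tfrac1nH(\bF)+\inf\,(R_\cM+R'_\cD),
\]
where the infimum is over the rates allowed in case $(c)$. Let $\cR_c^*$ be the
closure of the set of pairs
$\big(R_\bF^{(c)},\tfrac1nI(G_0^n\wedge\bF)\big)$, over all $n$ and $\bF$, and
let
\[
R_c^*=\inf\{x:(x,0)\in\cR_c^*\}.
\]
A constant $\bF$ shows that $R_c^*$ is finite. These are the quantities of
\cite{Tya13}, where the terms (1c) are written directly into $R_\bF^{(1)}$.

\begin{theorem}\label{t:main}
Let $c\in\{1,2,3\}$. Functions $g_0,g_1,\dots,g_m$ as in case $(c)$ are
securely computable if and only if
\begin{equation}\label{e:main}
H(X_\cM|G_0)\ge R_c^*.
\end{equation}
\end{theorem}

This contains \cite[Theorem 1]{Tya13}, which asserts the necessity of
\eqref{e:main} and its sufficiency when the inequality is strict.

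Our only coding tool is the random binning form of the Slepian--Wolf theorem
\cite{SW73,Cov75}. It involves no secrecy, and is proved in the Appendix.

\begin{lemma}\label{l:sw}
Let $V$ and $U_a$, $a\in\cS$, be rvs, let $\delta>0$, and let the rates
$\rho_a$ satisfy
\[
\rho_\cL\ge H(U_\cL|U_{\cS\setminus\cL},V)\quad\text{for all }\cL\subseteq\cS .
\]
For each $a$, let $\phi_a$ send every length-$k$ sequence over the alphabet of
$U_a$ to one of $\lceil2^{k(\rho_a+\delta)}\rceil$ bins, chosen uniformly at
random. All these choices are independent of each other and of the sources.
Then $U_\cS^k$ can be decoded from $V^k$ and $(\phi_a(U_a^k),\ a\in\cS)$ with an
error probability whose average over the maps $\phi_a$ tends to $0$ as
$k\to\infty$.
\end{lemma}

\section{Proof of sufficiency in Theorem \ref{t:main}}\label{s:suff}

Assume \eqref{e:main} and fix $\ep>0$. We shall bin one source for each index
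in $\cA=\cM\cup\{m+j:j\in\cD\}$, namely
\[
Y_i=X_i\quad(i\in\cM),\qquad Y_{m+j}=(X_j,G_j)\quad(j\in\cD).
\]
Accordingly, write $R_{m+j}$ for $R'_j$. By the definition of $R_c^*$, there are
$n$, $\bF$ and rates satisfying the constraints of case $(c)$ such that
$\frac1nI(G_0^n\wedge\bF)\le\ep$ and
\begin{equation}\label{e:budget}
\tfrac1nH(\bF)+R_\cA\le H(X_\cM|G_0)+\ep .
\end{equation}

\medskip
\emph{Step 1: Spending the spare rate.}
If $R_\cA<\HF(X_\cM|G_0)$, increase $R_1$ until the two are equal. This
preserves the constraints. It also preserves \eqref{e:budget}, since by
\eqref{e:id} the left side becomes $H(X_\cM|G_0)+\frac1nI(G_0^n\wedge\bF)$. We
claim that now
\begin{equation}\label{e:key}
R_\cS\ge\HF(X_\cM|Y_{\cA\setminus\cS},G_0)\quad\text{for all }\cS\subseteq\cA .
\end{equation}

For $\cS=\cA$ this has just been arranged. For $\cS\ne\cA$, let $\cK$ be the set
of $i\in\cM$ such that neither $i$ nor $m+i$ lies in $\cA\setminus\cS$. Then
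$\cK\subseteq\cS$ and $\cK\ne\cM$, and $Y_{\cA\setminus\cS}$ includes
$X_{\cM\setminus\cK}$. So the right side of \eqref{e:key} is at most
$\HF(X_\cK|X_{\cM\setminus\cK},G_0)$. This is at most $R_\cK\le R_\cS$ by (1a) or
(1b) in case (1), by (3b) in case (3), and by (2a) in case (2) if
$[1,m_0]\not\subseteq\cS$. There remains case (2) with $[1,m_0]\subseteq\cS$.
Here \eqref{e:key} follows from (2c) with $\cL=\cS\cap\cM$ and
$\cL'=\{j\in\cD:m+j\in\cS\}$, because $Y_{\cA\setminus\cS}$ includes
$X_{\cM\setminus\cL}$ and $G_{\cD\setminus\cL'}$.

\medskip
\emph{Step 2: The protocol.}
Take $N=nk$ observations, in $k$ blocks of length $n$. Let $\bF^k$ be the $k$
i.i.d.\ transcripts obtained by running $\bF$ on each block. For $a\in\cA$, let
$B_a=\phi_a(Y_a^N)$, where the $\phi_a$ are independent random binnings with
$\lceil2^{N(R_a+\ep)}\rceil$ bins. Write $B_\cM$ and $B_\cA$ for the
corresponding tuples. Lemma \ref{l:sw}, with $U_a=Y_a^n$, $\rho_a=nR_a$ and
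$\delta=n\ep$, supplies the decoders in the table below. The last column gives
the hypothesis of the lemma in each instance.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|l|l|}\hline
Decoder & Recovers & From & Index set $\cS$ & By\\ \hline
$i\in[1,m_0]$, cases (1), (2) & $X_\cM^N$ & $X_i^N,\bF^k,B_\cM$
  & $\cM\setminus\{i\}$ & (1a), (2a)\\
$j\in\cD$, cases (1), (2) & $G_j^N$ & $X_j^N,\bF^k,B_{m+j}$
  & $\{m+j\}$ & (1c), (2b)\\
$i\in\cM$, case (3) & $X_{\cM_i}^N$ & $X_i^N,\bF^k,B_\cM$
  & $\cM_i$ & (3a)\\
fictitious, all cases & $X_\cM^N$ & $G_0^N,\bF^k,B_\cA$
  & $\cA$ & \eqref{e:key}\\ \hline
\end{tabular}
\end{center}

\noindent
The second row uses $\HF(Y_{m+j}|X_j)=\HF(G_j|X_j)$, and the last row uses that
$Y_\cA$ and $X_\cM$ determine each other. There are $m+1$ decoders in each case.
By the union bound, we can fix the maps $\phi_a$ so that the probability
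$\eta_k$ that any of them errs tends to $0$ as $k\to\infty$.

The terminals first run $\bF$ on all the blocks. Next, each terminal $i$
broadcasts $B_i$. Finally, in cases (1) and (2), terminal $1$ decodes $X_\cM^N$
and broadcasts the indices $B_{m+j}$, $j\in\cD$, as computed from its estimate.
Let $\bT$ be the resulting transcript. When no decoder errs,
$\bT=(\bF^k,B_\cA)$. Hence $G_i^N$ is $\eta_k$-recoverable from $(X_i^N,\bT)$ for
every $i\in\cM$, and $X_\cM^N$ is $\eta_k$-recoverable from $(G_0^N,\bT)$.

\medskip
\emph{Step 3: Secrecy.}
Counting bins, and using \eqref{e:budget} and $|\cA|\le2m-1$, we get
\[
H(\bT)\le kH(\bF)+\sum_{a\in\cA}\big(N(R_a+\ep)+1\big)
\le NH(X_\cM|G_0)+2mN\ep+2m-1 .
\]
Fano's inequality gives $H(X_\cM^N|G_0^N,\bT)\le1+N\eta_k\log|\cX_\cM|$.
Substituting both bounds into \eqref{e:id}, applied to $\bT$, yields
\[
\tfrac1NI(G_0^N\wedge\bT)\le2m\ep+\tfrac{2m}{N}+\eta_k\log|\cX_\cM| .
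\]
For a length $N+s$ with $0<s<n$, the terminals also publish their last $s$
samples. This adds only $sH(G_0)\le nH(G_0)$ to the leakage. Thus the functions
are $(2m+1)\ep$-securely computable at every sufficiently large length. As $\ep$
was arbitrary, they are securely computable. \qed

\section{Proof of necessity in Theorem \ref{t:main}}\label{s:nec}

Let $\bF$ satisfy Definition \ref{d:sc} at length $n$, with $\ep_n\to0$. By
Fano's inequality,
\[
\gamma_n:=\sum_{i\in\cM}\HF(G_i|X_i)\le
m\big(\tfrac1n+\ep_n\log|\cX_\cM|\big)\to0 .
\]
In all three cases, choose
\[
R_i=\HF(X_i|X_{[1,i-1]},G_0)+\gamma_n\quad(i\in\cM),\qquad
R'_j=\HF(G_j|X_j)\quad(j\in\cD).
\]
Then (1c) and (2b) hold, and constraints with $\cL=\emptyset$ are trivial. For
nonempty $\cL\subseteq\cM$, the chain rule and the fact that conditioning does
not increase entropy give
\begin{equation}\label{e:conv}
R_\cL\ge\HF(X_\cL|X_{\cM\setminus\cL},G_0)+\gamma_n .
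\end{equation}
This implies all the other constraints:
\begin{itemize}
\item (1b) and (3b) are immediate.
\item In (2c), $G_{\cL'}$ is a function of $(X_\cL,X_{\cM\setminus\cL})$, so the
right side is at most $\HF(X_\cL|X_{\cM\setminus\cL},G_0)$.
\item In (1a) and (2a), pick $i\in[1,m_0]\setminus\cL$. The right side is at most
$\HF(X_\cL|X_{\cM\setminus\cL},G_0)+\HF(G_0|X_i)$, and the last term is at most
$\gamma_n$ because $G_i=G_0$.
\item In (3a), the right side is at most
$\HF(X_{\cM_i}|X_i)=\HF(G_i|X_i)\le\gamma_n$.
\end{itemize}
The chosen rates add up to at most $\HF(X_\cM|G_0)+(m+1)\gamma_n$. So, by
\eqref{e:id},
\[
0\le R_\bF^{(c)}\le H(X_\cM|G_0)+\ep_n+(m+1)\gamma_n .
\]
The pairs $\big(R_\bF^{(c)},\frac1nI(G_0^n\wedge\bF)\big)$ therefore converge,
along a subsequence, to a point $(x,0)\in\cR_c^*$ with $x\le H(X_\cM|G_0)$. This
proves \eqref{e:main}. \qed

\section{Discussion: The first two cases compared}\label{s:disc}

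Case (1) is contained in case (2), and \cite{Tya13} leaves open how the two
criteria are related and whether $R_1^*=R_2^*$ in case (1). Both points can now
be answered.

First, our proof for $c=1$ never uses that $g_j$ is a function of $g_0$. In
\cite{Tya13} that assumption enters only through the one-time pad. Hence, for
all functions in case (2), each of the conditions $H(X_\cM|G_0)\ge R_1^*$ and
$H(X_\cM|G_0)\ge R_2^*$ is equivalent to secure computability.

Second, the two rates can differ. In case (1), constraint (2c) with $\cL=\cM$
and $\cL'=\emptyset$ reads $R_\cM\ge\HF(X_\cM|G_0)$. By \eqref{e:id}, this forces
$R_2^*\ge H(X_\cM|G_0)$. Every securely computable instance of case (1) thus has
$R_2^*=H(X_\cM|G_0)$, which is the case of equality in Theorem \ref{t:main}. For
example, take $m=2$ and $m_0=1$. Let $X_1$ be a uniform bit and
$X_2=X_1+G_0\pmod 2$, where $G_0$ is an independent bit with $H(G_0)<1$. Let
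$g_1=g_0$ and let $g_2$ be constant. A constant $\bF$ gives
$R_1^*\le H(G_0)<1=H(X_\cM|G_0)$, so the functions are securely computable and
$R_2^*=1$.

Finally, Definition \ref{d:sc} is the normalized, or weak, notion of secrecy for
which \cite[Theorem 1]{Tya13} is stated. A separate remark in \cite{Tya13} notes
that its scheme can be adapted to give strong secrecy when the criterion is
single-letter. We make no claim about strong secrecy.

\section*{Appendix: Proof of Lemma \ref{l:sw}}

Let $P$ be the distribution of $(U_\cS^k,V^k)$. Call a pair $(u_\cS,v)$ of
sequences \emph{typical} if it has positive probability and
\[
P(u_\cL|u_{\cS\setminus\cL},v)\ge2^{-k(\rho_\cL+\delta/2)}
\quad\text{for all nonempty }\cL\subseteq\cS .
\]
By the hypothesis and the law of large numbers, $(U_\cS^k,V^k)$ is typical with
probability tending to $1$. The decoder outputs a $u_\cS$ that lies in the
announced bins and forms a typical pair with $V^k$; if there is none, its output
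is arbitrary.

Fix the true pair $(u_\cS,v)$ and a nonempty $\cL\subseteq\cS$. Consider the
typical pairs $(u'_\cS,v)$ for which $\{a:u'_a\ne u_a\}=\cL$. There are at most
$2^{k(\rho_\cL+\delta/2)}$ of them, since the probabilities
$P(u'_\cL|u_{\cS\setminus\cL},v)$ sum to at most $1$. Each falls in the same bins
as $u_\cS$ with probability at most $2^{-k(\rho_\cL+\delta)}$. Summing over
$\cL$, the average error probability is at most
\[
\Pr\big((U_\cS^k,V^k)\text{ is not typical}\big)+2^{|\cS|}\,2^{-k\delta/2},
\]
which tends to $0$. \qed

\end{document}
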